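\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\problem}[1]{\ensuremath{\text{\upshape\scshape #1}}\xspace}
\newcommand{\Collision}{\problem{Collision}}
\newcommand{\Pigeon}{\problem{Pigeon}}
\newcommand{\Nested}{\problem{NestedCollision}}
\newcommand{\Ramsey}{\problem{Ramsey}}
\newcommand{\class}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\TFNP}{\class{TFNP}}
\newcommand{\PWPP}{\class{PWPP}}
\newcommand{\PPP}{\class{PPP}}
\newcommand{\PAP}{\class{PAP}}
\newcommand{\PLC}{\class{PLC}}
\newcommand{\FP}{\class{FP}}
\newcommand{\B}{\{0,1\}}
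\DeclareMathOperator{\dom}{dom}

\title{Black-Box PWPP and PPP Have Strict Adaptivity Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in the black-box setting, $r+1$ adaptive calls to a \PWPP oracle cannot be simulated by $r$ rounds of parallel calls, for any $r$.
This holds even when the simulation may make exponentially many calls per round, and may make them to the stronger oracles for \PPP or for multicollisions (the class \PAP).
Hub\'a\v{c}ek (2026) proved the case of one round of \PWPP calls.
Our theorem also separates the adaptive and non-adaptive Turing closures of \PPP, which he left open.
For \PWPP oracles, we extend the separation to uniformly random instances.
Finally, we show that \Ramsey has no black-box Turing reduction to \PAP.
Hence black-box \PLC is not contained in the Turing closure of \PPP, which answers a question of Pasarkar, Papadimitriou and Yannakakis (2023) in this setting.
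\end{abstract}

\noindent\textbf{Keywords:} TFNP, PWPP, PPP, Turing reduction, round hierarchy, multicollision, Ramsey

\section{Introduction}

Total \class{NP} search problems form the class \TFNP \citep{MP91}, whose subclasses group problems by the principle that guarantees a solution.
The pigeonhole principle gives \PPP \citep{Pap94}.
Its weak form, with twice as many pigeons as holes, gives \PWPP \citep{Jer16}.
Its generalization that places polynomially many pigeons in one hole gives \PAP \citep{JLRX24}.
These classes satisfy $\PWPP\subseteq\PPP\subseteq\PAP$.
Each is defined by a single application of its principle, whereas proofs in combinatorics often apply a principle repeatedly, with each step depending on the previous ones.

For \class{PLS}, \class{PPA}, \class{PPAD} and \class{PPADS}, repetition adds no power \citep{BJ12}.
The pigeonhole classes behave differently in the black-box setting.
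\citet{FGPR24} showed that \PPP is not closed even under non-adaptive Turing reductions.
The class \PWPP is closed under those \citep{Jer16}, but \citet{Hub26} exhibited a problem, \Nested, that is solved by two adaptive \PWPP calls and does not belong to \PWPP.

\paragraph{Beyond the second call.}
That result leaves two possibilities open.
The first is that some fixed number of rounds already captures every adaptive use of \PWPP.
The second is that a stronger pigeonhole principle can replace adaptivity, so that \Nested might, for instance, belong to \PPP.
Hub\'a\v{c}ek's proof discards a small fraction of the pigeons and finds a collision among the rest.
This is impossible when there is only one pigeon more than there are holes, and he leaves open whether the adaptive and non-adaptive Turing closures of \PPP differ.

\paragraph{Our results.}
We rule out both possibilities.
Let $\Nested^k_n$ be the problem of finding $k$ collisions in shrinking functions on $n$-bit strings, where each function is selected by the collisions found before it.
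It is solved by $k$ adaptive \PWPP calls.
Consider a reduction that runs for $r$ rounds and makes $q$ oracle calls per round.
Each call asks for up to $t$ pigeons in one hole, and the reduction accesses its input through decision trees of depth $d$.
Our main result, Theorem~\ref{thm:main}, states that any such reduction solving $\Nested^{r+1}_n$ has
\[
r\,q\,t\,d>2^{n/2}/6 .
\]
There is no restriction on the size of the oracle instances, and $r$ may grow with $n$.
Thus each of \PWPP, \PPP and \PAP has a strict hierarchy of rounds, and level $r+1$ of the weakest hierarchy is not contained in level $r$ of the strongest.
Already for $r=1$, this places Hub\'a\v{c}ek's problem outside the non-adaptive Turing closures of \PPP and \PAP.

We prove two further results.
Theorem~\ref{thm:random} shows that, for weak pigeonhole oracles, an $r$-round reduction can be made to fail on all but an $O(r^3qd^2/2^n)$ fraction of the instances.
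Theorem~\ref{thm:ramsey} shows that no polynomial number of adaptive \PAP calls solves \Ramsey, the search problem of Ramsey's theorem.

The two worst-case bounds rest on the same fact.
A pigeonhole oracle can always be answered by pigeons none of which, on its own, sees a new collision in the input.
New collisions may appear when the views of these pigeons are put together.
However, we arrange that certain parts of the input can be read only by a pigeon that has itself seen a particular collision, and these parts stay unread.

\subsection{Related Work}

\paragraph{Turing closure.}
The case $k=2$ of our problem, the endpoint-revealing normal form, and the idea of looking for individually harmless pigeons come from \citet{Hub26}.
He credits the problem and a counting argument based on Markov's inequality to the Bolzano system \citep{Bolzano}.
Section~\ref{sec:random} iterates that counting argument and adds an independence argument.
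Hub\'a\v{c}ek states his theorem in the worst case and reports a gap in an earlier random-oracle framing.
Random-oracle separations of \PWPP and \class{PPA} from \class{PLS} were obtained by \citet{ROM26}.
In cryptography, collision-finding oracles go back to \citet{Sim98}, and \citet{HHRS15} used a version with bounded recursion depth to prove round lower bounds for commitments.

\paragraph{Lower bounds against \PPP and \PAP.}
\citet{GHJ24} and, independently, \citet{BT22} separated \class{PLS} from \PPP.
The glueing technique of the former uses a shallow decision tree to recover the pigeon that occupies a given hole.
\citet{FGPR24} introduced collision-free pseudoexpectations, and \citet{JLRX24} extended both tools to multicollisions.
Our treatment of a single oracle call (Lemmas~\ref{lem:tree} and~\ref{lem:single}) adapts these methods.
It uses the standard Sherali--Adams weights for the pigeonhole principle (see, e.g., \citealp{DMR09}) and the classical conversion of certificates into decision trees \citep{BI87}.
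What we add is a form of the argument that can be iterated, its extension to parallel calls (Lemma~\ref{lem:parallel}), and the invariants that give the separations.

\paragraph{Ramsey's theorem.}
\citet{Kra05} and \citet{KNY19} reduced collision-finding to \Ramsey by hashing vertices into a graph without large homogeneous sets, and our hard instances start from this construction.
\citet{PPY23} placed \Ramsey in their class \PLC and asked whether $\PLC\subseteq\FP^{\PPP}$; see also the open questions of \citet{GL25}.
The strongest earlier pigeonhole lower bound for \Ramsey known to us is due to \citet{JLRX24}.
It excludes many-one reductions to finding $t$ pigeons in one hole when $t$ is subpolynomial.
Theorem~\ref{thm:ramsey} covers Turing reductions and every polynomial $t$.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$ and take logarithms in base $2$.

\begin{definition}[pigeonhole problems]
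For $t\ge2$, the problem $t$-\Pigeon is the following.
\begin{description}
\item[Instance:] A circuit $C\colon[M]\to[H]$, where $M>(t-1)H$.
\item[Solution:] Distinct pigeons $w_1,\dots,w_t\in[M]$ with $C(w_1)=\dots=C(w_t)$.
\end{description}
We call $t$ the \emph{multiplicity}, and we call an instance \emph{weak} if $M\ge2(t-1)H$.
The problems \Collision and \Pigeon are the cases $t=2$ with $M=2H$ and $M=H+1$, respectively.
Under many-one reductions, \Collision defines \PWPP, \Pigeon defines \PPP, and $t$-\Pigeon with polynomially bounded $t$ defines \PAP.
\end{definition}

\begin{definition}[rounds]
For $\class{C}\in\{\PWPP,\PPP,\PAP\}$, let $\class{C}[r]$ consist of the \TFNP problems solvable in polynomial time with $r$ rounds of calls to the problem defining \class{C}.
The calls of a round are submitted together, and the algorithm must succeed for all valid answers.
Thus $\class{C}[1]$ is the non-adaptive Turing closure of \class{C}.
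Polynomially many rounds give the adaptive Turing closure $\FP^{\class{C}}$.
\end{definition}

\paragraph{Tables and transcripts.}
In our lower bounds, an input assigns a value in $[N]$ to each element of a finite set of \emph{entries}, and the entries are partitioned into \emph{tables}.
The size $|\rho|$ of a partial assignment $\rho$ is the number of entries in its domain $\dom\rho$.
Partial assignments are \emph{consistent} if no two of them disagree on an entry.
A \emph{collision of $\rho$} is a pair of distinct entries of one table to which $\rho$ assigns the same value.

A decision tree reads one entry at each internal node, branches on its value, and reads no entry twice on a path.
We identify a leaf with its \emph{transcript}, the partial assignment read on the way to it.
Distinct leaves of a tree are inconsistent.

\section{Iterated Collision-Finding}

\begin{definition}[$\Nested^k_n$]
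For $n,k\ge1$, the problem $\Nested^k_n$ is the following.
\begin{description}
\item[Instance:] Circuits $f_j\colon(\B^{2n})^j\times\B^n\to\B^{n-1}$ for $0\le j<k$.
For a sequence $z=(z_1,\dots,z_j)$, possibly empty, we write $f_z=f_j(z,\cdot)$.
\item[Solution:] Pairs $z_i=(x_i,y_i)\in\B^{2n}$, for $i\in[k]$, such that for every $i$,
\[
x_i\ne y_i\qquad\text{and}\qquad f_{z_1,\dots,z_{i-1}}(x_i)=f_{z_1,\dots,z_{i-1}}(y_i).
\]
\end{description}
\end{definition}

The problem of \citet{Hub26} is the case $k=2$.
Once $z_1,\dots,z_{i-1}$ are known, finding $z_i$ is an instance of \Collision.

\begin{observation}\label{obs:upper}
$\Nested^k_n$ is solved by $k$ adaptive calls to \Collision.
\end{observation}

In the black-box version, each function $f_z$ is a table, with entries $(z;u)$ for $u\in\B^n$.
We identify its range with $[N]$ for $N=2^{n-1}$.
A sequence $(z_1,\dots,z_j)$ with $z_i=(x_i,y_i)$ is a \emph{chain} of a partial assignment $\rho$ if, for every $i\le j$, the entries
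\begin{equation}\label{eq:endpoints}
(z_1,\dots,z_{i-1};x_i)\qquad\text{and}\qquad(z_1,\dots,z_{i-1};y_i)
\end{equation}
form a collision of $\rho$.
The \emph{level} of $\rho$ is the length of its longest chain, so it depends only on the set of collisions of $\rho$.
The solutions of an input are its chains of length $k$.

\section{Every Round Adds Power in the Decision-Tree Model}\label{sec:main}

We model black-box reductions by decision trees, as is standard since \citet{BCEIP98}.

\begin{definition}[procedures and formulations]\label{def:formulation}
A \emph{call} of multiplicity $t$ and depth $d$ is a family $(T_w)_{w\in[M]}$ of decision trees of depth at most $d$ with leaf labels in $[H]$, where $M>(t-1)H$.
On each input, it defines the $t$-\Pigeon instance that maps $w$ to the label reached by $T_w$.

Let $r,q,d\ge1$ and $t\ge2$. An \emph{$(r,q,t,d)$-procedure} acts as follows.
\begin{description}
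\item[Rounds $1,\dots,r$:] It evaluates a decision tree of depth at most $d$ on the input.
It then submits at most $q$ calls, each of multiplicity at most $t$ and depth $d$, and receives a solution to each.
\item[Output:] It evaluates one more tree of depth at most $d$ and outputs a candidate solution.
\end{description}
Every choice of the procedure is an arbitrary function of the values and answers it has received so far.
The procedure is an \emph{$(r,q,t,d)$-formulation} of a search problem if its output is a solution for every input and every sequence of valid answers.
\end{definition}

An efficient black-box reduction with $r$ rounds of \PWPP, \PPP or \PAP calls gives a formulation with polynomially bounded $q$, $t$ and $d$.
The formulations of \citet{Hub26} have $r=q=1$, $t=2$ and $M=2H$.

\paragraph{Endpoint-revealing trees.}
The \emph{endpoints} of an entry $(z_1,\dots,z_j;u)$ are the entries~\eqref{eq:endpoints} for $i\le j$.
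A partial assignment is \emph{closed} if its domain contains the endpoints of each of its entries.
A consistent union of closed assignments is closed.
A tree is \emph{endpoint-revealing} if it reads an entry only after reading all endpoints of that entry.
The transcripts of such a tree are closed.

\begin{lemma}[normal form]\label{lem:normal}
Every decision tree of depth $d$ over inputs to $\Nested^{r+1}_n$ is simulated by an endpoint-revealing tree of depth at most $(2r+1)d$.
\end{lemma}

\begin{proof}
Before each read of an entry $(z_1,\dots,z_j;u)$, read the entries~\eqref{eq:endpoints} for $i=1,\dots,j$ in this order, skipping any read whose result is already known.
The endpoints of an inserted entry are the entries~\eqref{eq:endpoints} with a smaller index, so they have been read before it.
Since $j\le r$, each original read becomes at most $2r+1$ reads.
\end{proof}

\begin{theorem}\label{thm:main}
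If $\Nested^{r+1}_n$ has an $(r,q,t,d)$-formulation, then $rqtd>2^{n/2}/6$.
\end{theorem}

\paragraph{Roadmap of the lower bound.}
An adversary maintains a small partial assignment $\rho$ that justifies all its answers.
A transcript is \emph{good} if adding it to $\rho$ creates no collision.
Any number of consistent good transcripts raise the level by at most one (Lemma~\ref{lem:level}), so it suffices to answer each round with good transcripts.
For a single call, we put weights on the good transcripts so that every pigeon has total weight exactly $1$.
Some hole then has weight above $t-1$, and a decision-tree argument finds $t$ consistent transcripts in it (Lemmas~\ref{lem:tree} and~\ref{lem:single}).
A potential argument makes the answers to parallel calls consistent with each other (Lemma~\ref{lem:parallel}).
After $r$ rounds the level is at most $r$, while a solution needs level $r+1$.

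\begin{definition}[good transcripts and solutions]
A partial assignment $\sigma$ is \emph{$\rho$-good} if it is consistent with $\rho$ and every collision of $\rho\cup\sigma$ is a collision of $\rho$.

A \emph{$\rho$-good solution} of a call $(T_w)$ of multiplicity $t$ consists of distinct pigeons $w_1,\dots,w_t$ and a leaf $\sigma_i$ of each $T_{w_i}$, such that these leaves have the same label, are consistent, and are each $\rho$-good.
Its \emph{support} is $\sigma_1\cup\dots\cup\sigma_t$.
\end{definition}

The pigeons of a good solution are a valid answer on every input that extends the support.
The support itself need not be good.
We use two facts that follow directly from the definition.
\begin{description}
\item[(G1)] If $\pi\supseteq\rho$ is $\rho$-good and $\sigma$ is $\pi$-good, then $\sigma$ is $\rho$-good.
\item[(G2)] If $|\rho|+s\le N$, then any $s$ entries, even if chosen adaptively, can be given values that form a $\rho$-good assignment.
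An entry of $\dom\rho$ keeps its value, and a new entry gets a value not yet used in its table.
\end{description}

\begin{lemma}[one round gains at most one level]\label{lem:level}
Let $\rho$ be closed and of level at most $j$.
Let $\sigma_1,\dots,\sigma_s$ be consistent, closed and $\rho$-good, where $s\ge1$.
Then $\rho'=\rho\cup\sigma_1\cup\dots\cup\sigma_s$ has level at most $j+1$.
\end{lemma}

\begin{proof}
Suppose that $(z_1,\dots,z_{j+2})$ is a chain of $\rho'$.
The entry $(z_1,\dots,z_{j+1};x_{j+2})$ is assigned by $\rho\cup\sigma_i$ for some $i$.
This assignment is closed, so it also assigns all endpoints of the entry, and it agrees with $\rho'$ on them.
Hence $(z_1,\dots,z_{j+1})$ is a chain of $\rho\cup\sigma_i$.
Since $\sigma_i$ is $\rho$-good, it is a chain of $\rho$, a contradiction.
\end{proof}

The next three lemmas hold for any collection of tables with values in $[N]$ and any $D\ge1$.
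We use this generality in Section~\ref{sec:ramsey}.

\begin{lemma}[deciding a family with few consistent members]\label{lem:tree}
Let $(\sigma_i)_{i\in I}$ be partial assignments of size at most $D$, and suppose that no $t$ of them with distinct indices are consistent.
Then there is a decision tree of depth at most $(t-1)D^2$ such that, for every leaf $\ell$ and every $i$, either $\sigma_i\subseteq\ell$ or $\sigma_i$ is inconsistent with $\ell$.
\end{lemma}

\begin{proof}
The tree works in $D$ phases.
Let $\ell$ be the transcript at the start of a phase, and call $i$ \emph{alive} if $\sigma_i$ is consistent with $\ell$.
Choose a maximal set $J$ of alive indices whose assignments are consistent, and read all unread entries of these assignments.
Since $|J|\le t-1$, this takes at most $(t-1)D$ reads.

Let $i$ be alive with $\sigma_i\not\subseteq\ell$. We claim that the phase reads a new entry of $\sigma_i$.
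This is clear if $i\in J$.
Otherwise, by maximality, $\sigma_i$ disagrees on some entry with $\sigma_j$ for some $j\in J$.
Both are consistent with $\ell$, so that entry is outside $\dom\ell$, and the phase reads it.
Hence, after $D$ phases, $\sigma_i$ is contained in the transcript for every index $i$ that is still alive.
\end{proof}

\begin{lemma}[existence of a good solution]\label{lem:single}
If $|\rho|+tD^2\le N$, then every call of multiplicity at most $t$ and depth $D$ has a $\rho$-good solution.
\end{lemma}

\begin{proof}
Decreasing $t$ preserves the hypothesis, so assume that the multiplicity is exactly $t$.
We define a weight $\mu(\sigma)$ for every partial assignment $\sigma$ with $|\rho|+|\sigma|\le N$.
For a table $\tau$, let $a_\tau$ be the number of distinct values that $\rho$ takes on $\tau$, and let $s_\tau$ be the number of entries of $\tau$ in $\dom\sigma\setminus\dom\rho$.
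If $\sigma$ is $\rho$-good, put
\[
\mu(\sigma)=\prod_\tau\ \prod_{i=0}^{s_\tau-1}\frac1{N-a_\tau-i}.
\]
The denominators are positive because $a_\tau+s_\tau\le N$.
If $\sigma$ is not $\rho$-good, put $\mu(\sigma)=0$.
We also put $\mu(\sigma\cup\sigma')=0$ when $\sigma$ and $\sigma'$ are inconsistent.
Note that $\mu(\emptyset)=1$.

If $|\rho|+|\sigma|<N$, then every entry $e$ satisfies
\[
\mu(\sigma)=\sum_{a\in[N]}\mu(\sigma\cup\{e\mapsto a\}).
\]
Indeed, both sides vanish if $\sigma$ is not $\rho$-good, so assume that it is.
If $\rho\cup\sigma$ assigns $e$, then one term equals $\mu(\sigma)$ and the others vanish.
Otherwise, let $\tau$ be the table of $e$.
Exactly $N-a_\tau-s_\tau\ge1$ values keep the assignment $\rho$-good, and each contributes $\mu(\sigma)/(N-a_\tau-s_\tau)$.
By induction on the depth, every decision tree $T$ of depth at most $N-|\rho|-|\sigma|$ therefore satisfies
\begin{equation}\label{eq:split}
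\mu(\sigma)=\sum_{\ell\text{ leaf of }T}\mu(\sigma\cup\ell).
\end{equation}

For $h\in[H]$, let $\mathcal F_h$ be the set of pairs $(w,\sigma)$ such that $\sigma$ is a $\rho$-good leaf of $T_w$ with label $h$.
By~\eqref{eq:split} with $\sigma=\emptyset$, the $\rho$-good leaves of each $T_w$ have total weight $1$.
Since $M>(t-1)H$, some hole $h$ satisfies
\begin{equation}\label{eq:heavy}
\sum_{(w,\sigma)\in\mathcal F_h}\mu(\sigma)>t-1 .
\end{equation}
Suppose that no $t$ members of $\mathcal F_h$ have consistent transcripts, and let $S$ be the tree given by Lemma~\ref{lem:tree} for this family.
As $|\rho|+D+(t-1)D^2\le N$, we may apply~\eqref{eq:split} to $S$ and each transcript in $\mathcal F_h$. This gives
\[
\sum_{(w,\sigma)\in\mathcal F_h}\mu(\sigma)
=\sum_{\ell\text{ leaf of }S}\ \sum_{(w,\sigma)\in\mathcal F_h}\mu(\sigma\cup\ell)
=\sum_{\ell\text{ leaf of }S}\mu(\ell)\cdot\bigl|\{(w,\sigma)\in\mathcal F_h:\sigma\subseteq\ell\}\bigr| .
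\]
Transcripts contained in the same $\ell$ are consistent, so each cardinality is at most $t-1$.
The weights $\mu(\ell)$ are non-negative and sum to $1$, which contradicts~\eqref{eq:heavy}.

Thus $t$ members of $\mathcal F_h$ have consistent transcripts.
Their pigeons are distinct, because distinct leaves of one tree are inconsistent.
\end{proof}

To answer several calls, we cannot add the support of one answer to $\rho$ and then move on to the next call.
That would treat the calls as sequential, and each could gain a level.
We need solutions that are all good for the same $\rho$.

\begin{lemma}[consistent good solutions to parallel calls]\label{lem:parallel}
Let $Q_1,\dots,Q_q$ be calls of multiplicity at most $t$ and depth $D$.
If $|\rho|+(qtD)^2\le N$, then there are $\rho$-good solutions of $Q_1,\dots,Q_q$ whose supports are consistent.
\end{lemma}

\begin{proof}
Suppose not. Put $W=tD$, so that every support has size at most $W$.
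Call an assignment $\pi\supseteq\rho$ \emph{admissible} if it is $\rho$-good and
\[
|\pi|\le|\rho|+(qW+1)(q-1)W .
\]
Since $(qW+1)(q-1)W\le(q^2-1)W^2$ and $tD^2\le W^2$, every admissible $\pi$ satisfies $|\pi|+tD^2\le N$.

A $\rho$-good solution is \emph{alive at $\pi$} if its support is consistent with $\pi$.
Its \emph{deficit} is the number of entries of its support outside $\dom\pi$.
For admissible $\pi$, Lemma~\ref{lem:single} gives a $\pi$-good solution of each $Q_i$.
This solution is $\rho$-good by (G1), and it is alive at $\pi$.
We can therefore define $\delta_i(\pi)$ as the largest deficit of a solution of $Q_i$ alive at $\pi$.
The potential $\Phi(\pi)=\sum_i\delta_i(\pi)$ is an integer between $0$ and $qW$.

We now extend $\pi$ so as to decrease $\Phi$.
Choose alive solutions of $Q_1,Q_2,\dots$ in turn, keeping their supports consistent.
By assumption, this becomes impossible at some call $Q_j$.
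Let $U$ be the union of the supports chosen so far, so $|U|\le(q-1)W$.
The support of every alive solution of $Q_j$ disagrees with $U$ on some entry.
That entry is outside $\dom\pi$, since both assignments are consistent with $\pi$.

Use (G2) to extend $\pi$ to a $\pi$-good assignment $\pi'$ with domain $\dom\pi\cup\dom U$.
It need not agree with $U$, and it is $\rho$-good by (G1).
Every solution alive at $\pi'$ was alive at $\pi$, and its deficit has not increased.
If it is a solution of $Q_j$, its deficit has decreased.
Hence $\Phi(\pi')\le\Phi(\pi)-1$ whenever $\pi'$ is admissible.

Start from $\pi=\rho$ and repeat this step $qW+1$ times.
Each step adds at most $(q-1)W$ entries, so (G2) always applies and all the assignments are admissible.
The last one has negative potential, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=rqtd$ and suppose that $X\le2^{n/2}/6$, so that $N=2^{n-1}\ge18X^2$.
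By Lemma~\ref{lem:normal}, we may assume that all trees of the formulation are endpoint-revealing and have depth at most $D=(2r+1)d\le3rd$.

We run the formulation while building a closed partial assignment $\rho$, initially empty.
We maintain that the run so far is a valid run on every input extending $\rho$, and that $\rho$ has level at most $j$ after round $j$.
The steps below keep
\[
|\rho|\le(r+1)D+rqtD+2(r+1)\le\tfrac32X^2+\tfrac32X^2+X^2=4X^2,
\]
where we used $t\ge2$.
Since $(qtD)^2\le9X^2$, the hypotheses of (G2) and Lemma~\ref{lem:parallel} hold throughout.

When the formulation evaluates a tree, we answer its reads using (G2) and add the transcript to $\rho$.
This adds at most $D$ entries, keeps $\rho$ closed, and leaves the level unchanged.

When it submits the calls of round $j$, we take the $\rho$-good solutions given by Lemma~\ref{lem:parallel}.
We return their pigeons and add their supports to $\rho$.
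This adds at most $qtD$ entries and keeps $\rho$ closed.
The answers are valid on every input extending the new assignment, and its level is at most $j$ by Lemma~\ref{lem:level}.

After its last tree, the formulation outputs some $(z_1,\dots,z_{r+1})$, and $\rho$ has level at most $r$.
Use (G2) to assign the at most $2(r+1)$ entries~\eqref{eq:endpoints} for $i\le r+1$.
The level is unchanged, so the output is not a chain of $\rho$.
All entries that decide whether it is a chain are now assigned.
Hence the output is wrong on every input extending $\rho$, although all answers were valid.
This contradicts the correctness of the formulation.
\end{proof}

Together with Observation~\ref{obs:upper}, the theorem gives the hierarchies.

\begin{corollary}\label{cor:hierarchy}
In the black-box setting, $\PWPP[r+1]\not\subseteq\PAP[r]$ for every $r\ge1$.
Consequently, for each $\class{C}\in\{\PWPP,\PPP,\PAP\}$,
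\[
\class{C}[1]\subsetneq\class{C}[2]\subsetneq\class{C}[3]\subsetneq\dots\subsetneq\FP^{\class{C}} .
\]
In particular, the adaptive and non-adaptive Turing closures of \PPP differ, and \PAP is not Turing-closed.
\end{corollary}

\section{Random Instances Are Hard for Weak Oracles}\label{sec:random}

The hard input in Theorem~\ref{thm:main} depends on the reduction.
When all calls are weak, as calls to \Collision are, a uniformly random input suffices.

\begin{theorem}\label{thm:random}
For all $n$ and $r$, there is a rule for choosing valid answers, depending only on the input, the round number and the trees of the call, with the following property.
Under this rule, every $(r,q,t,d)$-procedure that makes only weak calls solves a uniformly random instance of $\Nested^{r+1}_n$ with probability at most $144\,r^3qd^2/2^n$.
\end{theorem}

The rule does not depend on the procedure, so the bound extends to randomized procedures by averaging over their coins.
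For constant $r$ and $q$, it shows that constant success probability requires $d=\Omega(2^{n/2})$.
This is optimal, since $r+1$ birthday searches solve a random instance without any oracle.

\begin{proof}
Put $N=2^{n-1}$ and $D=(2r+1)d$, and replace every tree by its normal form from Lemma~\ref{lem:normal}.
Let $F$ be the random input.
A tree is \emph{$j$-tainted} if its transcript on $F$ has level at least $j$.
In round $j$, the rule returns the lexicographically first solution in which no pigeon has a $j$-tainted tree.
If there is none, it returns the lexicographically first solution.

For $0\le j\le r$, call a table $f_z$ \emph{$j$-hidden} if $z$ has length at least $j$ and its first $j$ components form a chain of $F$.
All tables are $0$-hidden, and every $(j+1)$-hidden table is $j$-hidden.
Let $V_j$ be the restriction of $F$ to the tables that are not $j$-hidden.
The set of $j$-hidden tables is determined by the tables $f_z$ with $z$ shorter than $j$, all of which belong to $V_j$.
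It follows that $V_j$ determines $V_0,\dots,V_{j-1}$.
It also follows that, conditioned on $V_j$, the entries of the $j$-hidden tables are independent and uniform.
We use two further facts.
\begin{description}
\item[(a)] For $1\le j\le r$, the assignment $V_j$ determines whether a given endpoint-revealing tree is $j$-tainted and, if it is not, determines its transcript.
Indeed, such a tree reads a $j$-hidden table only after it has seen a chain of length $j$.
\item[(b)] For $1\le j\le r+1$, conditioned on $V_{j-1}$, any fixed tree of depth $s$ is $j$-tainted with probability at most $\binom s2/N$.
Indeed, a chain of length $j$ includes a collision in a $(j-1)$-hidden table, and the $i$th read creates such a collision with probability at most $(i-1)/N$.
\end{description}

Say that round $j$ \emph{fails} if the tree evaluated at its start is $j$-tainted, or if at least half of the trees in one of its calls are $j$-tainted.
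If the round does not fail, then each of its calls has more than $M/2$ pigeons whose trees are not $j$-tainted.
The call is weak, so these pigeons contain a solution.
Let $E_j$ be the event that none of the rounds $1,\dots,j$ fails.
By (a) and induction on $j$, the assignment $V_j$ determines whether $E_j$ holds and, if it does, determines the run to the end of round $j$.

Condition on a value of $V_{j-1}$ for which $E_{j-1}$ holds.
The tree $A$ evaluated at the start of round $j$ is then fixed, and it is $j$-tainted with probability at most $D^2/(2N)$ by (b).
For $i\in[q]$, run $A$ and then the tree of a uniformly random pigeon of the $i$th call, if that call is made.
This is a distribution over trees of depth at most $2D$.
By (b), the expected fraction of $j$-tainted trees in the $i$th call is at most $2D^2/N$, where an absent call counts as $0$.
By Markov's inequality, the fraction reaches $1/2$ with probability at most $4D^2/N$.
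Thus round $j$ is the first to fail with probability at most $(4q+\frac12)D^2/N$.

Finally, condition on a value of $V_r$ for which $E_r$ holds, which fixes the last tree.
Extend this tree to read the entries~\eqref{eq:endpoints} named by the output.
Its depth is at most $D+2(r+1)\le2D+1$, and it is $(r+1)$-tainted whenever the output is correct.
By (b), this has probability at most $3D^2/N$.
The total success probability is therefore at most
\[
\Bigl(r\bigl(4q+\tfrac12\bigr)+3\Bigr)\frac{D^2}{N}\le\frac{8rq\,(3rd)^2}{2^{n-1}}=\frac{144\,r^3qd^2}{2^n}.\qedhere
\]
\end{proof}

We do not know whether an analogous average-case bound holds for calls to \Pigeon.

\section{Ramsey Lies Outside the Turing Closure of PAP}\label{sec:ramsey}

\begin{definition}[$\Ramsey_n$]
The problem $\Ramsey_n$ is the following.
\begin{description}
\item[Instance:] A coloring $c$ of the unordered pairs from $V=\B^{2n}$ with colors $0$ and $1$.
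\item[Solution:] A set of $n$ vertices that is \emph{homogeneous}, that is, whose pairs all have the same color.
\end{description}
\end{definition}

Definition~\ref{def:formulation} applies to this problem, with trees that read colors of pairs.

\begin{theorem}\label{thm:ramsey}
If $\Ramsey_n$ has an $(r,q,t,d)$-formulation, then
\[
n+9rqt^2d^2\ge2^{n/(4\log t)} .
\]
\end{theorem}

We use the theorem of \citet{Erd47} that the diagonal Ramsey numbers satisfy $R(k,k)>2^{k/2}$ for $k\ge3$.
Taking $k=\lfloor2\log s\rfloor+1$ shows that, for every $s\ge2$, there is a coloring $G_s$ of the pairs from $[s]$ whose homogeneous sets have size at most $2\log s$.

The idea is to hash the vertices and to make the color of a pair with equal hashes readable only by a tree that has seen this collision.
Good transcripts never read a new color of this kind.
The adversary can therefore choose these colors after it has answered a call.

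\begin{proof}
Submitting the calls one at a time gives an $(rq,1,t,d)$-formulation, so we may assume $q=1$.
Put $N=n+9rt^2d^2$, and suppose for a contradiction that $4\log N\log t<n$.

Consider inputs with values in $[N]$ that consist of a table $h$ with an entry $h(v)$ for each $v\in V$, and a separate one-entry table $b_{uv}$ for each pair $\{u,v\}$.
Such an input defines the coloring
\[
c(u,v)=\begin{cases}G_N(h(u),h(v))&\text{if }h(u)\ne h(v),\\ b_{uv}\bmod2&\text{if }h(u)=h(v).\end{cases}
\]
In every tree of the formulation, replace a read of $c(u,v)$ by reads of $h(u)$ and $h(v)$, followed by a read of $b_{uv}$ only if the two values are equal.
The new trees have depth at most $D=3d$.
Any of their transcripts that assigns $b_{uv}$ contains the collision $h(u)=h(v)$.

A \emph{class} of a partial assignment $\rho$ is a maximal nonempty set of vertices to which $\rho$ assigns the same $h$-value.
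We call $\rho$ \emph{tidy} if the following hold.
\begin{enumerate}
\item Each class $K$ has an injection $\iota\colon K\to[t]$ such that, for all distinct $u,v\in K$, the entry $b_{uv}$ is assigned and $b_{uv}\equiv G_t(\iota(u),\iota(v))\pmod2$.
\item No other entry $b_{uv}$ is assigned.
\end{enumerate}

Let $\rho$ be tidy and let $\sigma$ be a $\rho$-good transcript.
If $\sigma$ assigns $b_{uv}$, then its collision $h(u)=h(v)$ is a collision of $\rho$, so $\rho$ already assigns $b_{uv}$.
Thus $\sigma$ adds only $h$-entries to $\rho$.
Their values differ from each other and from all $h$-values of $\rho$.
In particular, $\rho\cup\sigma$ is tidy.

We run the formulation while maintaining a tidy $\rho$, initially empty, such that the run so far is valid on every input extending $\rho$.
When it evaluates a tree, we answer using (G2) and add the transcript to $\rho$.
When it submits a call, we return a $\rho$-good solution from Lemma~\ref{lem:single} and add its support.
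By the previous paragraph, this assigns no new $b$-entry and changes no existing class.
A new class contains at most one vertex from each transcript of the solution, so it has at most $t$ vertices.
The $b$-entries inside the new classes are unassigned by condition~2.
We assign them according to $G_t$, which makes $\rho$ tidy again.

Each call adds at most $tD$ vertices and at most $tD(t-1)/2$ entries $b_{uv}$, hence at most $t^2D$ entries in total.
When the formulation outputs a set $S$ of $n$ vertices, we use (G2) to assign $h$ on all of $S$, which keeps $\rho$ tidy.
All uses of (G2) and Lemma~\ref{lem:single} are justified, because throughout the run
\[
|\rho|+tD^2\le n+(r+1)D+rt^2D+tD^2\le n+\bigl(\tfrac32+3+\tfrac92\bigr)rt^2d^2=N .
\]

Take any input extending the final $\rho$.
By correctness, $S$ is homogeneous for $c$.
The distinct $h$-values on $S$ then form a homogeneous set of $G_N$, so $S$ meets at most $2\log N$ classes.
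The intersection of $S$ with a class injects into a homogeneous set of $G_t$, so it has at most $2\log t$ vertices.
Therefore $n=|S|\le4\log N\log t<n$, a contradiction.
\end{proof}

The theorem gives $rqd\ge2^{\Omega(n)}$ for \Pigeon oracles, and $rqd\ge2^{\Omega(n/\log n)}$ for every polynomially bounded $t$.
Since \Ramsey belongs to \PLC by a black-box reduction \citep{PPY23}, we obtain the following.

\begin{corollary}
In the black-box setting, $\Ramsey\notin\FP^{\PAP}$.
Hence $\PLC\not\subseteq\FP^{\PAP}$, and in particular $\PLC\not\subseteq\FP^{\PPP}$.
\end{corollary}

\end{document}
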